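\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\title[An elementary proof of global Kato smoothing]{An elementary proof of global Kato smoothing estimates for higher-order Schr\"odinger operators with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $L^2(\R^n)$, with $m\ge2$ and $n>2m$, have no positive eigenvalue and no zero resonance or eigenvalue. We give a short, self-contained proof of the sharp global Kato smoothing estimates of Mizutani and Yao for $e^{itH}$. The whole range of weights, including the endpoint, follows from one scale-invariant bilinear bound for the resolvent. This bound is proved by partial fractions when $V=0$, and it passes to $H$ by one compactness argument covering all energies. We use no uniform Sobolev estimates, oscillatory integrals, boundary values of the resolvent or Fredholm theory. The potential need only be bounded and $o(|x|^{-2m})$. We also recover the inhomogeneous smoothing estimates and the Strichartz estimates.
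\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Fix integers $m\ge2$ and $n>2m$, and let
\[
H=H_0+V(x),\qquad H_0=(-\Delta)^m,
\]
where $V$ is real, measurable and bounded. Then $H$ is self-adjoint on $L^2(\R^n)$, with the Sobolev space $\HH^{2m}$ as its domain. We study global space-time bounds for $e^{itH}$ on the absolutely continuous subspace of $H$. The projection onto this subspace is written $P_{ac}$.

\begin{assumptionA}
We have $|x|^{2m}V(x)\to0$ as $|x|\to\infty$. The operator $H$ has no positive eigenvalue, and $Hu=0$ has no nonzero distributional solution with $\<x\>^{-m}u\in L^2$.
\end{assumptionA}

Mizutani and Yao \cite{MiYa} assume that $|V|\lesssim\<x\>^{-s}$ with $s>2m$, that $H$ has no positive eigenvalue, and that zero is neither a resonance nor an eigenvalue. The last condition means that $Hu=0$ has no nonzero solution with $\<x\>^{-\sigma}u\in L^2$ for all $\sigma>m$. Their hypotheses therefore imply Assumption A, and the following statement contains their main theorem \cite[Theorem 1.1]{MiYa}. Our purpose is to give it a simpler proof.

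\begin{theorem}\label{thm:main}
Under Assumption A, the following hold for every $\psi_0\in L^2(\R^n)$.

\smallskip
{\rm(i)} For $m-n/2<\gamma<m-1/2$,
\begin{equation}\label{eq:main1}
\big\||x|^{-m+\gamma}|D|^\gamma e^{itH}P_{ac}\psi_0\big\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}.
\end{equation}
The case $\gamma=0$ is the local decay estimate.

\smallskip
{\rm(ii)} For every $\epsilon>0$,
\begin{equation}\label{eq:main2}
\big\|\<x\>^{-1/2-\epsilon}|D|^{m-1/2}e^{itH}P_{ac}\psi_0\big\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}.
\end{equation}
Moreover, $e^{itH}P_{ac}\psi_0\in\HH^{m-1/2}_{\rm loc}$ for almost every $t$, and, uniformly in $R>0$,
\begin{equation}\label{eq:main3}
\int_\R\int_{|x|\le R}\big||D|^{m-1/2}e^{itH}P_{ac}\psi_0\big|^2dx\,dt\lesssim R\,\|\psi_0\|_{L^2}^2.
\end{equation}
\end{theorem}

\begin{remark}
We recall the closest earlier results.
\begin{itemize}
\item For $V=0$, these estimates go back to Kato and Yajima \cite{KaYa} in the second-order case. For general orders, see Chihara \cite{Chi}, Ruzhansky and Sugimoto \cite{RuSu}, and the references there.

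\item For $-\Delta+V$, global smoothing was proved by Ben-Artzi and Klainerman \cite{BeKl}. Mizutani \cite{Miz} treated scaling-critical potentials. Marzuola, Metcalfe and Tataru \cite{MMT} and D'Ancona \cite{DAn2} treated large metric and magnetic perturbations, respectively.

\item For $m\ge2$, Feng, Soffer, Wu and Yao \cite{FSWY} derived local decay from threshold expansions of the resolvent. Under repulsivity conditions on $V$, Mizutani and Yao \cite{MiYa1} proved \eqref{eq:main1} by Mourre theory. For rough potentials without repulsivity, the only earlier proof of \eqref{eq:main1} and \eqref{eq:main2} that we know is the one in \cite{MiYa}.
\end{itemize}
\end{remark}

The other two theorems of \cite{MiYa} on the evolution follow from the same resolvent bound. They concern the problem
\[
(i\partial_t+H)\psi=F,\qquad \psi(0)=\psi_0,
\]
with $\psi_0\in L^2(\R^n)$ and $F\in\Sch(\R^{1+n})$, whose solution is
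\begin{equation}\label{eq:Duhamel}
\psi(t)=e^{itH}\psi_0-i\int_0^te^{i(t-s)H}F(s)\,ds.
\end{equation}

\begin{theorem}\label{thm:inhom}
Under Assumption A, the function \eqref{eq:Duhamel} has the following properties.

\smallskip
{\rm(i)} For $m-n/2<\gamma<m-1/2$,
\[
\big\||x|^{-m+\gamma}|D|^\gamma P_{ac}\psi\big\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}+\big\||x|^{m-\gamma}|D|^{-\gamma}F\big\|_{L^2_tL^2_x}.
\]

{\rm(ii)} For $\gamma=m-1/2$ and $\epsilon>0$,
\[
\big\|\<x\>^{-1/2-\epsilon}|D|^{\gamma}P_{ac}\psi\big\|_{L^2_tL^2_x}\lesssim\|\psi_0\|_{L^2}+\big\|\<x\>^{1/2+\epsilon}|D|^{-\gamma}F\big\|_{L^2_tL^2_x}.
\]
\end{theorem}

For $\alpha>1$, call $(p,q)$ \emph{$\alpha$-admissible} if $2\le p\le\infty$ and $1/p=\alpha(1/2-1/q)$. The extra hypothesis in the next theorem is automatic when $|V|\lesssim\<x\>^{-s}$ with $s>2m$.

\begin{theorem}\label{thm:Str}
Suppose that Assumption A holds and $V\in L^{n/(2m)}$. Let $\psi$ be given by \eqref{eq:Duhamel}.

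\smallskip
{\rm(i)} For $n/(2m)$-admissible pairs $(p_1,q_1)$ and $(p_2,q_2)$,
\[
\|P_{ac}\psi\|_{L^{p_1}_tL^{q_1}_x}\lesssim\|\psi_0\|_{L^2}+\|F\|_{L^{p_2'}_tL^{q_2'}_x}.
\]

{\rm(ii)} For $n/2$-admissible pairs $(p_1,q_1)$ and $(p_2,q_2)$,
\[
\big\||D|^{2(m-1)/p_1}P_{ac}\psi\big\|_{L^{p_1}_tL^{q_1}_x}\lesssim\|\psi_0\|_{L^2}+\big\||D|^{-2(m-1)/p_2}F\big\|_{L^{p_2'}_tL^{q_2'}_x}.
\]
In particular, $|D|^{m-1}e^{itH}P_{ac}$ is bounded from $L^2$ to $L^2_tL^{2n/(n-2)}_x$.
\end{theorem}

\subsection{Further remarks}
We explain where the proof is simpler and where its ingredients come from.

\begin{itemize}
\item ({\bf The earlier proof}) Write $G$ for the operator applied to $e^{itH}P_{ac}\psi_0$ in \eqref{eq:main1} or \eqref{eq:main2}, and let $R_0(z)=(H_0-z)^{-1}$. The proof in \cite{MiYa} has four parts.

(1) The sharp bound for $GR_0(z)G^*$ is quoted from the literature.

(2) The mixed term $GR_0(z)|V|^{1/2}$ is bounded by new uniform Sobolev estimates with derivatives. These require stationary phase, the Carleson--Sj\"olin theorem and interpolation in Lorentz spaces.

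(3) A Birman--Schwinger operator is inverted up to the real axis. This requires the limiting absorption principle, norm continuity at zero (through a kernel expansion), high-energy decay, the Fredholm alternative and Agmon--H\"ormander theory.

(4) The projection $P_{ac}$ is inserted. This requires finiteness of the point spectrum, decay of eigenfunctions and weighted bounds for $P_{ac}$.

\smallskip
\item ({\bf The present proof}) We choose a norm that controls all the weights at once. Parts (1) and (2) then become a single elementary inequality, Theorem \ref{thm:free}. Part (3) is replaced by Lemma \ref{lem:apriori}, in which the resolvent is used only at non-real $z$. Part (4) is not needed for Theorem \ref{thm:main}.

Apart from basic Fourier analysis and Sobolev spaces, the proof of Theorem \ref{thm:main} takes for granted only Rellich's compactness theorem, the spectral theorem and Weyl's theorem on the essential spectrum. It quotes no resolvent or smoothing estimate. We do not reprove the uniform Sobolev estimates of \cite{MiYa}, which are of independent interest.

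\smallskip
\item ({\bf Borrowed ideas}) The partial fraction argument in Section \ref{sec:proofs} is Agmon's \cite[Appendix A]{Agm}. So is the use of a vanishing Fourier trace at positive energy; see also \cite[Chapter XIV]{Hor}. Scaling to $|z|=1$ and cutting off near the unit sphere is a familiar device; compare \cite{SuTs,MiYa}. Proofs of resolvent bounds by contradiction go back to Eidus \cite{Eid}. For second-order operators, this method is combined with frequency-localized norms in \cite{MMT}, and scale-invariant norms are used in \cite{DAn2}. The passage from the resolvent to the evolution is Kato's \cite{Kat}; see also \cite[Section XIII.7]{ReSi} and \cite{DAn1}. Our contribution is the choice of the norm \eqref{eq:Y} and the way these ideas are combined to remove the machinery listed above.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec:free} introduces the norm and states the estimates for $H_0$. In Section \ref{sec:Kato} we transfer them to $H$ and prove Theorems \ref{thm:main} and \ref{thm:inhom}. Section \ref{sec:Str} deduces Theorem \ref{thm:Str} from the free Strichartz estimates in the standard way. Section \ref{sec:proofs} proves the statements of Section \ref{sec:free}. The complete proof of Theorem \ref{thm:main} consists of Sections \ref{sec:free}, \ref{sec:res}, \ref{sec:hom} and \ref{sec:proofs}.

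\subsection{Notations}
\begin{itemize}
\item We write $\<x\>=(1+|x|^2)^{1/2}$ and $D=-i\nabla$, and $\hat f$ is the unitary Fourier transform of $f$.
\item The norm and inner product of $L^2(\R^n)$ are $\|\cdot\|$ and $\<f,g\>=\int f\bar g$. The space $L^2_s$ has the norm $\|\<x\>^sf\|$, and $\HH^s$ is the $L^2$ Sobolev space.
\item The resolvents are $R_0(z)=(H_0-z)^{-1}$ and $R_V(z)=(H-z)^{-1}$.
\item Constants implicit in $\lesssim$ may depend on $m,n,V$ and the exponents. They never depend on $z$ or $R$.
\end{itemize}

\section{Free resolvent estimates in a scale-invariant norm}\label{sec:free}

\subsection{A bilinear estimate for $R_0(z)$}
For $1\le j\le n$, let $x'$ denote the variables other than $x_j$, and set
\[
\|g\|_B=\sum_{j=1}^n\int_\R\|g(x_j,\cdot)\|_{L^2_{x'}}\,dx_j.
\]
This norm is translation invariant. Minkowski's inequality and the Cauchy--Schwarz inequality in $x_j$ give, for $\sigma>1/2$ and $R>0$,
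\begin{equation}\label{eq:B}
\|k*g\|_B\le\|k\|_{L^1}\|g\|_B,\qquad \|g\|_B\lesssim R^{1/2}\|\<x/R\>^\sigma g\|.
\end{equation}
Fix a real function $\chi\in C_0^\infty(\R^n\setminus\{0\})$ equal to $1$ near the unit sphere. Let $Y$ be the space of $f\in L^2$ for which
\begin{equation}\label{eq:Y}
\|f\|_Y=\big\||D|^{-m}f\big\|+\sup_{\rho>0}\rho^{1/2-m}\|\chi(D/\rho)f\|_B
\end{equation}
is finite. A supremum over $\rho$ suffices because, for each $z$, the symbol of $R_0(z)$ is close to singular at only one scale, $\rho=|z|^{1/(2m)}$.

\begin{theorem}\label{thm:free}
For $f,g\in Y$ and $z\in\CC\setminus\R$,
\[
|\<R_0(z)f,g\>|\lesssim\|f\|_Y\|g\|_Y.
\]
\end{theorem}

\subsection{The weights}
From now on $G=w(x)|D|^\gamma$, where either
\begin{itemize}
\item[(a)] $m-n/2<\gamma<m-1/2$ and $w=|x|^{-m+\gamma}$, or
\item[(b)] $\gamma=m-1/2$ and $w=R^{-1/2}\<x/R\>^{-1/2-\epsilon}$, with $R,\epsilon>0$.
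\end{itemize}

\begin{lemma}\label{lem:weights}
In both cases $G$ is bounded from $\HH^m$ to $L^2$, and
\begin{equation}\label{eq:weights}
\big\||D|^\gamma g\big\|_Y\lesssim\|w^{-1}g\|
\end{equation}
whenever $g$ and $|D|^\gamma g$ belong to $L^2$. When $\gamma=1$, one may replace $|D|$ by any $\partial_j$.
\end{lemma}

Theorem \ref{thm:free} and Lemma \ref{lem:weights} are proved in Section \ref{sec:proofs}. We record two consequences. Let $u\in\HH^m$. Pairing $u$ with $|D|^\gamma(wh)$, for $h\in C_0^\infty(\R^n\setminus\{0\})$, we obtain from \eqref{eq:weights} that
\begin{equation}\label{eq:dual}
\|Gu\|\lesssim\sup_{\|f\|_Y\le1}|\<u,f\>|.
\end{equation}
Since $2\le m<n/2$, both $\gamma=0$ and $\gamma=1$ fall under case (a). Hence, for $z\in\CC\setminus\R$,
\begin{equation}\label{eq:H1}
\big\||x|^{-m}R_0(z)f\big\|+\big\||x|^{1-m}\nabla R_0(z)f\big\|\lesssim\|f\|_Y\lesssim\|f\|_{L^2_m}.
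\end{equation}

\section{Kato smoothing estimates for $e^{itH}$}\label{sec:Kato}

Assumption A is in force throughout this section.

\subsection{Uniform resolvent estimates for $H$}\label{sec:res}
The spectral hypotheses are used only in the following lemma.

\begin{lemma}\label{lem:apriori}
There exist $\delta,C>0$ such that
\[
\|f\|_{L^2_m}\le C\|f+VR_0(z)f\|_{L^2_m}
\]
for all $f\in L^2_m$ and all non-real $z$ with $\Re z\ge-\delta$.
\end{lemma}

\begin{proof}
If not, there are $f_k\in L^2_m$ and $z_k=\lambda_k+i\theta_k$, with $\lambda_k\ge-1/k$ and $\theta_k\ne0$, such that $u_k=R_0(z_k)f_k$ satisfies
\[
\|f_k\|_{L^2_m}=1,\qquad\|f_k+Vu_k\|_{L^2_m}\to0.
\]

\smallskip
{\it Step 1. A nonzero solution of $Hu=\lambda u$.} By \eqref{eq:H1}, the sequence $u_k$ is bounded in $L^2_{-m}$ and in $\HH^1_{\rm loc}$. By Rellich's theorem we may assume that $u_k\to u$ in $L^2_{\rm loc}$, where $u\in L^2_{-m}$. Since $\<x\>^{2m}V$ is bounded and tends to zero at infinity, $Vu_k\to Vu$ in $L^2_m$. Thus
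\[
f_k\to f:=-Vu\quad\text{in }L^2_m.
\]
In particular $\|f\|_{L^2_m}=1$, so $u\ne0$.

Pair the equation $z_ku_k=H_0u_k-f_k$ with a test function $\phi$ such that $\<u,\phi\>\ne0$. This shows that $z_k$ has a finite limit $\lambda\in\CC$. The same equation then gives $Hu=\lambda u$ in the sense of distributions. Because $V$ is real,
\begin{equation}\label{eq:flux}
\theta_k\|u_k\|^2=\Im\<u_k,f_k\>=\Im\<u_k,f_k+Vu_k\>\to0.
\end{equation}
As $\liminf\|u_k\|>0$, we get $\theta_k\to0$, and so $\lambda\in[0,\infty)$. Assumption A excludes $\lambda=0$.

\smallskip
{\it Step 2. The solution belongs to $L^2$.} For $\mu>0$, define $\Phi(\mu)\in L^2(S^{n-1})$ by
\[
\Phi(\mu)(\omega)=(2m)^{-1/2}\mu^{\frac{n-2m}{4m}}\hat f\big(\mu^{\frac1{2m}}\omega\big),
\]
and put $e(\mu)=\|\Phi(\mu)\|_{L^2(S^{n-1})}^2$. By polar coordinates, $e(\mu)\,d\mu$ is the spectral measure of $f$ for $H_0$, so $e$ is integrable. Since $\hat f\in\HH^m\subset\HH^2$, the function $\Phi$ has two locally square integrable derivatives on $(0,\infty)$, with values in $L^2(S^{n-1})$. It is therefore of class $C^1$.

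By \eqref{eq:H1}, we have $\<R_0(z_k)f,f\>-\<u_k,f_k\>\to0$. The continuity of $e$ at $\lambda$ and \eqref{eq:flux} now give
\[
\pi e(\lambda)=\lim_{k\to\infty}\int_0^\infty\frac{|\theta_k|\,e(\mu)\,d\mu}{(\mu-\lambda_k)^2+\theta_k^2}=\lim_{k\to\infty}|\Im\<R_0(z_k)f,f\>|=0.
\]
So $\Phi(\lambda)=0$, and $e(\mu)=O(|\mu-\lambda|^2)$ near $\lambda$. Hence $\hat f/(|\xi|^{2m}-\lambda)\in L^2$. In other words, $f=(H_0-\lambda)v$ for some $v\in\HH^{2m}$.

A dilation moves this identity from $\lambda$ to $\lambda_k$. For large $k$ set
\[
\rho_k=(\lambda_k/\lambda)^{\frac1{2m}},\qquad g_k(x)=f(\rho_kx),\qquad v_k(x)=\rho_k^{-2m}v(\rho_kx).
\]
Then $\rho_k\to1$ and $g_k=(H_0-\lambda_k)v_k$. Since $|\mu-\lambda_k|\le|\mu-z_k|$ for real $\mu$,
\[
\|R_0(z_k)g_k\|\le\|v_k\|\to\|v\|.
\]
Dilations are strongly continuous on $L^2_m$, so $g_k-f_k\to0$ in $L^2_m$. By \eqref{eq:H1}, it follows that $R_0(z_k)g_k\to u$ in $L^2_{\rm loc}$. Therefore $u\in L^2$, and then $H_0u=(\lambda-V)u\in L^2$. This makes $\lambda$ a positive eigenvalue of $H$, contrary to Assumption A.
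\end{proof}

\begin{theorem}\label{thm:res}
For $f,g\in Y$ and non-real $z$ with $\Re z\ge-\delta$,
\[
|\<R_V(z)f,g\>|\lesssim\|f\|_Y\|g\|_Y.
\]
\end{theorem}

\begin{proof}
The function $h=VR_V(z)f$ belongs to $L^2_m$, and $R_V(z)f=R_0(z)(f-h)$. Multiplying this identity by $V$ gives $h+VR_0(z)h=VR_0(z)f$. By Lemma \ref{lem:apriori} and \eqref{eq:H1},
\[
\|h\|_Y\lesssim\|h\|_{L^2_m}\lesssim\|VR_0(z)f\|_{L^2_m}\lesssim\|R_0(z)f\|_{L^2_{-m}}\lesssim\|f\|_Y.
\]
Now apply Theorem \ref{thm:free} to $f-h$ and $g$.
\end{proof}

\subsection{The homogeneous estimates}\label{sec:hom}
We write out Kato's argument \cite{Kat}, which is short.

\begin{proof}[\underline{Proof of Theorem \ref{thm:main}}]
For $\theta>0$ and $\lambda\in\R$, let
\[
A_\lambda=\Im R_V(\lambda+i\theta)=\theta\big((H-\lambda)^2+\theta^2\big)^{-1}.
\]
By Weyl's theorem the negative spectrum of $H$ is discrete, so $H\ge0$ on the range of $P_{ac}$. Hence $0\le A_\lambda P_{ac}\le A_{\max(\lambda,0)}$. Theorem \ref{thm:res} therefore gives $\<A_\lambda P_{ac}f,f\>\lesssim\|f\|_Y^2$, uniformly in $\lambda\in\R$ and $\theta>0$.

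Let $\varphi=P_{ac}\varphi\in\HH^{2m}$. By \eqref{eq:dual} and the Cauchy--Schwarz inequality for the nonnegative operator $A_\lambda P_{ac}$,
\[
\|GA_\lambda\varphi\|^2\lesssim\sup_{\|f\|_Y\le1}|\<A_\lambda P_{ac}\varphi,f\>|^2\lesssim\<A_\lambda\varphi,\varphi\>.
\]
We have $\int_\R e^{-it\lambda-\theta|t|}e^{itH}\varphi\,dt=2A_\lambda\varphi$, with convergence in $\HH^{2m}$. Plancherel's theorem in $t$ yields
\begin{align*}
\int_\R e^{-2\theta|t|}\|Ge^{itH}\varphi\|^2dt&=\frac2\pi\int_\R\|GA_\lambda\varphi\|^2d\lambda\\
&\lesssim\int_\R\<A_\lambda\varphi,\varphi\>\,d\lambda=\pi\|\varphi\|^2.
\end{align*}
Letting $\theta\to0$ gives $\|Ge^{itH}\varphi\|_{L^2_tL^2_x}\lesssim\|\varphi\|$. This extends by density to $\varphi=P_{ac}\psi_0$, because $w$ is locally bounded below and $|D|^\gamma:L^2\to\Sch'$ is continuous for $\gamma>-n/2$. Case (a) is \eqref{eq:main1}. Case (b) gives \eqref{eq:main3}, and with $R=1$ it is \eqref{eq:main2}.

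Finally, for almost every $t$, the function $u=e^{itH}P_{ac}\psi_0\in L^2$ satisfies $|D|^{m-1/2}u\in L^2_{\rm loc}$. Take $\eta\in C_0^\infty$ equal to $1$ near the origin. Then $\eta(D)u$ is smooth. The multiplier $(1-\eta(D))|D|^{1/2-m}$ has order $1/2-m$, and its kernel agrees with a Schwartz function outside any neighborhood of the origin. Applying it to $|D|^{m-1/2}u$ shows that $u\in\HH^{m-1/2}_{\rm loc}$.
\end{proof}

\subsection{The inhomogeneous estimates}
Here we need the whole resolvent on the absolutely continuous subspace, and not only its imaginary part.

\begin{corollary}\label{cor:ac}
The projection $1-P_{ac}$ has finite rank, and its range is spanned by eigenfunctions with negative eigenvalues. For all $z\in\CC\setminus\R$ and $f,g\in Y$,
\[
|\<R_V(z)P_{ac}f,g\>|\lesssim\|f\|_Y\|g\|_Y.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:res} and Stone's formula, the spectral measure of each $f\in Y$ has a bounded density on $(-\delta,\infty)$. Since $Y\supset L^2_m$ is dense in $L^2$, the spectrum of $H$ in that interval is purely absolutely continuous. The negative spectrum is discrete. So $1-P_{ac}$ is the spectral projection for $(-\infty,-\delta]$, and it has finite rank because $H$ is bounded below.

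The form domain of $H$ is $\HH^m$, whence $\|\<H\>^{-1/2}f\|\lesssim\|f\|_{\HH^{-m}}\le\|f\|_Y$. For $\Re z\le-\delta/2$, the operator $\<H\>R_V(z)P_{ac}$ is uniformly bounded on $L^2$, which gives the estimate. For $\Re z\ge-\delta/2$, the operator $\<H\>R_V(z)(1-P_{ac})$ is uniformly bounded. The estimate then holds for $R_V(z)(1-P_{ac})$, and it holds for $R_V(z)$ by Theorem \ref{thm:res}. Subtract the two.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:inhom}}]
By Theorem \ref{thm:main} we may take $\psi_0=0$. For $z=\lambda-i\theta$ with $\theta>0$, write $\widetilde F(z)=\int_0^\infty e^{-itz}F(t)\,dt$, and define $\widetilde\psi$ likewise. Then \eqref{eq:Duhamel} gives $\widetilde\psi(z)=R_V(z)\widetilde F(z)$. Also $|D|^{-\gamma}\widetilde F(z)\in L^2$, since $\gamma<n/2$. By \eqref{eq:dual}, Corollary \ref{cor:ac} and \eqref{eq:weights},
\[
\|GP_{ac}\widetilde\psi(z)\|\lesssim\|\widetilde F(z)\|_Y\lesssim\big\|w^{-1}|D|^{-\gamma}\widetilde F(z)\big\|.
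\]
Take $L^2$ norms in $\lambda$, apply Plancherel's theorem and let $\theta\to0$. This proves both estimates on $t>0$. For $t<0$, use $z=\lambda+i\theta$ and integrate over $(-\infty,0)$.
\end{proof}

\section{Strichartz estimates for $e^{itH}$}\label{sec:Str}

As in \cite{MiYa}, we use the method of Rodnianski and Schlag \cite{RoSc}, in the endpoint form of \cite{BPST,BoMi}. We claim no novelty for this deduction. For an $n/2$-admissible pair $(p,q)$, put $\Lambda_p=|D|^{2(m-1)/p}$ and
\[
\|u\|_{S_p}=\|\Lambda_pu\|_{L^p_tL^q_x},\qquad\|F\|_{N_p}=\|\Lambda_p^{-1}F\|_{L^{p'}_tL^{q'}_x}.
\]
We quote the free Strichartz estimates, which rest on the theorem of Keel and Tao \cite{KeTa}; see \cite{Pau} for $m=2$ and \cite{MiYa1} for general $m$. They state that, for $2\le p_1,p_2\le\infty$,
\begin{equation}\label{eq:freeStr}
\Big\|e^{itH_0}\psi_0-i\int_0^te^{i(t-s)H_0}F(s)\,ds\Big\|_{S_{p_1}}\lesssim\|\psi_0\|+\|F\|_{N_{p_2}}.
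\end{equation}

\begin{lemma}\label{lem:proj}
The projection $P_{ac}$ is bounded for the norms of $S_p$ and $N_p$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:ac}, it suffices to show that $\Lambda_p\phi\in L^q$ and $\Lambda_p^{-1}\phi\in L^{q'}$ whenever $\phi\in\HH^{2m}$ and $H\phi=E\phi$ with $E<0$. Sobolev's inequality gives
\[
\|\Lambda_p\phi\|_{L^q}\lesssim\big\||D|^{2m/p}\phi\big\|,\qquad\|\Lambda_p^{-1}\phi\|_{L^{q'}}\lesssim\|\phi\|_{L^r},
\]
where $1/r=1/2+2m/(np)<1$. By H\"older's inequality $V\phi\in L^r$, and $R_0(E)$ is bounded on $L^r$ by Mikhlin's theorem. Hence $\phi=-R_0(E)V\phi\in L^r$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:Str}}]
Let $W=|V|^{1/2}$, so that $W\in L^{n/m}$ and $W\lesssim\<x\>^{-m}$. By the inequalities of H\"older and Sobolev,
\begin{equation}\label{eq:HS}
\|Wu\|_{L^2_tL^2_x}\lesssim\|u\|_{S_2},\qquad\|Vu\|_{N_2}\lesssim\|Wu\|_{L^2_tL^2_x}.
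\end{equation}
Let $u_0$ be the free solution on the left of \eqref{eq:freeStr}, and let $M$ be the right side. Then $(i\partial_t+H)(\psi-u_0)=-Vu_0$, with zero initial value. For $\gamma=0$, Theorem \ref{thm:inhom} extends by density to forcing terms in $L^2_tL^2_m$. Together with \eqref{eq:HS} and Lemma \ref{lem:proj}, it gives
\[
\|WP_{ac}\psi\|_{L^2_tL^2_x}\lesssim\|P_{ac}u_0\|_{S_2}+\|\<x\>^mVu_0\|_{L^2_tL^2_x}\lesssim\|u_0\|_{S_2}\lesssim M.
\]
Now $u=P_{ac}\psi$ solves $(i\partial_t+H_0)u=P_{ac}F-Vu$. Applying \eqref{eq:freeStr} to each forcing term, we find
\[
\|u\|_{S_{p_1}}\lesssim\|\psi_0\|+\|P_{ac}F\|_{N_{p_2}}+\|Vu\|_{N_2}\lesssim M.
\]
This is (ii). If $(p,\tilde q)$ is $n/(2m)$-admissible, then $\tilde q<\infty$ and $1/q-1/\tilde q=2(m-1)/(np)$. So $\|f\|_{L^{\tilde q}}\lesssim\|\Lambda_pf\|_{L^q}$. This inequality and its dual give (i).
\end{proof}

\section{The proofs of Theorem \ref{thm:free} and Lemma \ref{lem:weights}}\label{sec:proofs}

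\subsection{The proof of Theorem \ref{thm:free}}
For $f_\tau(x)=f(\tau x)$ and $\tau>0$, we have $\|f_\tau\|_B=\tau^{-(n+1)/2}\|f\|_B$, and hence $\|f_\tau\|_Y=\tau^{-m-n/2}\|f\|_Y$. Also
\[
\<R_0(\tau^{2m}z)f_\tau,g_\tau\>=\tau^{-2m-n}\<R_0(z)f,g\>.
\]
We may therefore assume that $|z|=1$.

Let $P(\xi)=|\xi|^{2m}$ and $b_j=\xi_j\chi/(2mP)\in C_0^\infty$. Euler's identity gives $\sum_jb_j\partial_jP=\chi$, so that
\begin{equation}\label{eq:split}
\frac1{P-z}=\frac{1-\chi^3}{P-z}+\sum_{j=1}^n\chi\,\frac{\partial_jP}{P-z}\,b_j\chi.
\end{equation}
On the support of $1-\chi^3$ we have $|P-z|\ge|P-1|\gtrsim P$. The first term thus contributes at most $C\||D|^{-m}f\|\,\||D|^{-m}g\|$ to $|\<R_0(z)f,g\>|$.

For the other terms, fix $j$ and the remaining frequency variables $\xi'$. As a polynomial in $\xi_j$, $P-z$ has roots $\zeta_1,\dots,\zeta_{2m}$, counted with multiplicity. None of them is real, and
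\[
\frac{\partial_jP}{P-z}=\sum_{\ell=1}^{2m}\frac1{\xi_j-\zeta_\ell}.
\]
For $\pm\Im\zeta>0$, the multiplier $(\xi_j-\zeta)^{-1}$ is convolution in $x_j$ with the function $\pm ie^{i\zeta x_j}\mathbf 1_{\{\pm x_j>0\}}$, whose modulus is at most $1$. Take the Fourier transform in $x'$ and apply the Cauchy--Schwarz inequality in $\xi'$. For $h_1,h_2\in L^2$, this gives
\[
|\<(\partial_jP)(D)R_0(z)h_1,h_2\>|\le2m\,\|h_1\|_B\|h_2\|_B.
\]
Choose $h_1=b_j(D)\chi(D)f$ and $h_2=\chi(D)g$. The kernel of $b_j(D)$ is integrable, so \eqref{eq:B} gives $\|h_1\|_B\|h_2\|_B\lesssim\|f\|_Y\|g\|_Y$. This bounds the remaining terms of \eqref{eq:split}. \qed

\subsection{The proof of Lemma \ref{lem:weights}}
Put $a=m-\gamma$. In both cases $1/2\le a<n/2$ and $w\le|x|^{-a}$.

\smallskip
{\it Step 1. The first term of the norm.} Hardy's inequality (see \cite{StWe}) says that $|x|^{-a}|D|^{-a}$ is bounded on $L^2$ for $0<a<n/2$. We recall a proof. Let $I_j$ be the indicator function of $\{2^j\le|\cdot|<2^{j+1}\}$. The trivial bound and the Hilbert--Schmidt bound give $\|I_j(x)I_k(D)\|_{L^2\to L^2}\lesssim\min(1,2^{(j+k)n/2})$. Hence
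\[
\big\|I_j(x)|x|^{-a}|D|^{-a}I_k(D)\big\|_{L^2\to L^2}\lesssim2^{-c|j+k|},\qquad c=\min(a,n/2-a)>0,
\]
and Schur's test applies.

It follows that $\|Gu\|\lesssim\||D|^mu\|$. Taking adjoints, we also get
\[
\big\||D|^{-m}|D|^\gamma g\big\|\lesssim\||x|^ag\|\le\|w^{-1}g\|.
\]

\smallskip
{\it Step 2. The second term of the norm.} Let $K\in\Sch$ be the convolution kernel of $\chi(D)|D|^\gamma$, and set $K_\rho(x)=\rho^nK(\rho x)$. Since $\chi(D/\rho)|D|^\gamma g=\rho^\gamma K_\rho*g$, we must prove that
\begin{equation}\label{eq:last}
\rho^{1/2-a}\|K_\rho*g\|_B\lesssim\|w^{-1}g\|,\qquad\rho>0.
\end{equation}
In case (b) we have $a=1/2$, and \eqref{eq:last} follows at once from the two inequalities \eqref{eq:B}.

In case (a), replacing $g$ by $g(\cdot/\rho)$ reduces \eqref{eq:last} to $\rho=1$. Split $g=g_0+g_1$, with $g_0=\mathbf 1_{\{|x|\le1\}}g$. By \eqref{eq:B} and the Cauchy--Schwarz inequality,
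\[
\|K*g\|_B\le\|K\|_B\|g_0\|_{L^1}+\|K\|_{L^1}\|g_1\|_B\lesssim\||x|^ag\|.
\]
Here $a<n/2$ is used for $g_0$, and $a>1/2$ for $g_1$.

Both steps remain valid for $\partial_j$ when $\gamma=1$, since $|\xi_j|\le|\xi|$ and $\chi(D)\partial_j$ has a Schwartz kernel. \qed

\end{document}
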